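\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}

\begin{document}

\title[The optimal upper bound for the complexity of the NPS algorithm]{The optimal upper bound for the average case complexity of the Novelli--Pak--Stoyanovskii algorithm}
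\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and M\"uller conjectured that the average case complexity of the Novelli--Pak--Stoyanovskii algorithm is asymptotically half of its worst case complexity. We determine how large the ratio of the two can be. Its maximum over all partitions of $n$ tends to $(2+7\zeta(3))/\pi^2-1/2=0.55519\dots$, and only partitions close to a staircase approach this value. No assumption on the shape or on its scaling is made.
\end{abstract}

\maketitle

The Novelli--Pak--Stoyanovskii algorithm (NPS algorithm) sorts a filling of a Young diagram $\lambda$ by exchanging neighbouring entries. It turns a uniformly random filling into a uniformly random standard Young tableau, which is the key to the proof of the hook-length formula in \cite{NPS}. Let $C(\lambda)$ be the average number of exchanges and $W(\lambda)$ the maximal number. Krattenthaler and M\"uller proposed the following relation between them, see \cite[Conj.~2]{SS}.

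\begin{conj}
Along a sequence of partitions that has a limit curve after rescaling, the ratio $C/W$ tends to $1/2$.
\end{conj}

Schneider and Sulzgruber proved this when rows and columns are scaled by different powers of the size $n$ \cite[Thm~5.1]{SS}. Under the balanced scaling by $\sqrt n$ they found the asymptotics of $W$ and a lower bound for $C$ \cite[Thms~3.2 and~4.3]{SS}. For balanced shapes we know of no upper bound on $C/W$ in the literature besides the trivial bound $1$. We prove the optimal one, and we prove it for all partitions at once. Set
\begin{align*}
\rho=\frac{2+7\zeta(3)}{\pi^2}-\frac12=0.555199\dots
\end{align*}
Write $|p|=i+j-2$ for a cell $p=(i,j)$, and measure the distance from $\lambda$ to the staircases $\delta_m=(m,m-1,\dots,1)$ by
\begin{align*}
\dist(\lambda)=\min_{m\geq0}\sum_{p\in\lambda\triangle\delta_m}|p|.
\end{align*}

\begin{mainthm}
There is a sequence $\varepsilon_n\to0$ such that every partition $\lambda$ of $n$ satisfies
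\begin{align*}
C(\lambda)\leq(\rho+\varepsilon_n)\,W(\lambda)-10^{-3}\dist(\lambda).
\end{align*}
The constant $\rho$ is optimal. More precisely,
\begin{align*}
\lim_{n\to\infty}\max_{|\lambda|=n}\frac{C(\lambda)}{W(\lambda)}=\lim_{m\to\infty}\frac{C(\delta_m)}{W(\delta_m)}=\rho.
\end{align*}
\end{mainthm}

In particular $C/W\to\rho$ forces $\dist=o(W)$. Among balanced limit curves the staircase violates the conjecture, and every other curve has a strictly smaller ratio. The optimal constant in the opposite direction is not determined here. It is at least $1/4$ by \cite[Prop.~4.1]{SS}.

The paper is organised as follows. Section~\ref{sec:alg} studies the algorithm with exponentially distributed entries, starting from a formula of Sulzgruber \cite{Sul}. In Section~\ref{sec:conv} we use Biane's limit shape theorem \cite{Bia} to pass to continuous shapes, and state the continuous form of our inequality as Theorem~\ref{thm:shape}. Section~\ref{sec:stair} computes $\rho$.

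Sections~\ref{sec:long} and~\ref{sec:short} prove Theorem~\ref{thm:shape}. Consider the smallest staircase containing a given shape, and the gaps between the points at which the shape touches its outer edge. If one gap covers more than half of this edge, we shorten the rows and columns on either side of it. If there is no such gap, we fill up the staircase. Both operations increase the limit of $C-\rho W$, which vanishes for the staircase.

Section~\ref{sec:all} removes the assumption of a limit curve.

\section{The NPS algorithm}\label{sec:alg}

In this section we express $C(\lambda)$ through the positions of the small entries, and prove two comparison results.

\smallskip
We use the English convention. A cell $p=(i,j)\in\lambda$ has arm $\lambda_i-j$, leg $\lambda_j'-i$, hook length $h_\lambda(p)=\arm(p)+\leg(p)+1$ and content $c(p)=j-i$. Set
\begin{align*}
S(\lambda)=\sum_{p\in\lambda}|p|=\sum_{p\in\lambda}\big(\arm(p)+\leg(p)\big).
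\end{align*}
The algorithm visits the columns from right to left, and each column from bottom to top. The entry of the visited cell \emph{slides}: it is exchanged with the smaller of its right and lower neighbours for as long as that neighbour is smaller than itself. Let $w(p)$ be the maximum of $|p'|-|p|$ over the cells $p'\in\lambda$ weakly South-East of $p$. By \cite[Prop.~3.1]{SS},
\begin{align}\label{eq:W}
W(\lambda)=\sum_{p\in\lambda}w(p).
\end{align}

Fill $\lambda$ with independent exponential variables of mean one, and let $U_\lambda$ be the sorted filling. By \cite{NPS} it is a uniform standard Young tableau in which the entry $k$ is replaced by the $k$-th order statistic of an independent exponential sample. Its density is thus proportional to $\exp(-\sum_pU(p))$ on the cone of non-negative increasing fillings. Throughout the paper
\begin{align*}
\alpha\in(0,1)\qquad\text{and}\qquad z=1-\alpha.
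\end{align*}
Call an entry \emph{small} if it is at most $-\log z$, and let $\mu_\alpha=\mu_\alpha(\lambda)$ be the partition occupied by the small entries of $U_\lambda$. Its size is binomial with parameters $n=|\lambda|$ and $\alpha$. Given that the size is $k$, it is distributed as the shape of the entries $1,\dots,k$ of a uniform standard Young tableau.

For a partition of $k$, the content sum divided by $\binom k2$ is the normalised character of a transposition. By the branching rule its expectation is preserved under restriction. Hence
\begin{align}\label{eq:content}
\E\sum_{p\in\mu_\alpha}c(p)=\alpha^2\sum_{p\in\lambda}c(p).
\end{align}

\begin{lem}\label{lem:B}
Let $B_\alpha(\lambda)=\alpha S(\lambda)-\E S(\mu_\alpha)$. Then $0\leq B_\alpha(\lambda)\leq zW(\lambda)$ and
\begin{align*}
C(\lambda)=\int_0^1B_\alpha(\lambda)\frac{\d\alpha}{z}.
\end{align*}
\end{lem}

\begin{proof}
Sulzgruber's formula (\cite[Thm~2.4]{Sul}, see also \cite[Thm~6.2]{SS}) states that $C(\lambda)=\sum_p|p|\,\E(H_n-H_{n-T(p)}-1)$, where $T$ is a uniform standard Young tableau and $H_n$ is the harmonic number. The $k$-th order statistic has mean $H_n-H_{n-k}$, so $C(\lambda)=\sum_p|p|(\E U_\lambda(p)-1)$. The integral formula now follows from
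\begin{align}\label{eq:EU}
\E U_\lambda(p)=\int_0^1\P(p\notin\mu_\alpha)\frac{\d\alpha}z .
\end{align}

The sum of $|p|$ over the positions of the small entries has initial mean $\alpha S(\lambda)$. It drops by one when a large entry slides past a small one, and is otherwise constant. The entry starting at $p$ is large with probability $z$ and slides at most $w(p)$ steps. This gives the two bounds.
\end{proof}

\begin{lem}\label{lem:mono}
If $\lambda\subseteq\lambda^+$, then $\P(p\in\mu_\alpha(\lambda))\leq\P(p\in\mu_\alpha(\lambda^+))$ for every cell $p$.
\end{lem}

\begin{proof}
We may assume that $\lambda^+$ has one extra cell. Integrating out its entry multiplies the density of $U_\lambda$ by a constant times $e^{-M}$, where $M$ is the largest entry adjacent to that cell. This factor and the event $p\in\mu_\alpha$ are both decreasing in $U$. The density of $U_\lambda$ is log-linear on a sublattice of $\mathbb{R}^\lambda$, so the FKG inequality for densities \cite{Pre} shows that they are positively correlated.
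\end{proof}

The next lemma quantifies how much the lower entries decrease when the upper rows grow.

\begin{lem}\label{lem:lpp}
Suppose that $\lambda\subseteq\lambda^+$ differ only in the first $\ell$ rows. Then
\begin{align*}
\sum_{(i,j)\in\lambda}(i-\ell)_+\big(\E U_\lambda(i,j)-\E U_{\lambda^+}(i,j)\big)
\geq\frac12\sum_{a=1}^{\ell}\sum_{b=1}^{\lambda_{\ell+1}}(\lambda_b'-\ell)^2\Big(\frac1{h_\lambda(a,b)}-\frac1{h_{\lambda^+}(a,b)}\Big).
\end{align*}
\end{lem}

\begin{proof}
Let $(i,j)$ be the last cell of a diagonal of $\lambda$. We first recall the law of this diagonal. Reverse plane partitions of shape $\lambda$ with weight $q^{\text{volume}}$ form a Schur process \cite{OR,Bor}. In particular the diagonal, read from $(i,j)$ inwards, is a partition $\kappa$ with probability proportional to $s_\kappa(x_1,\dots,x_i)s_\kappa(y_1,\dots,y_j)$, where $x_ay_b=q^{h_\lambda(a,b)}$. This is the law of the RSK shape of an $i\times j$ array of independent geometric variables with parameters $x_ay_b$, whose rows and columns may be listed in any order. Apply Greene's theorem \cite{Gre}, multiply by $1-q$ and let $q\to1$. For $k\leq\min(i,j)$ we find that
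\begin{align*}
U_\lambda(i,j)+\dots+U_\lambda(i-k+1,j-k+1)
\end{align*}
has the law of the maximal weight $L_k$ of a union of $k$ chains in the array $(E_{ab}/h_\lambda(a,b))$. Here the $E_{ab}$ are independent exponentials of mean one, and the order of rows and columns is still arbitrary.

Both sides of the claim telescope, so assume that $\lambda^+$ has one extra cell, in row $a\leq\ell$. Let $i>\ell$. Then only row $a$ of the array changes, and its weights decrease. List this row first, and list the columns in the order $j,j-1,\dots,1$. The first $k$ positions of the first row lie in no antichain of size $k+1$. By Dilworth's theorem they can be added to any union of $k$ chains. Therefore $L_k$ minus their weight is a non-decreasing function of the array, and $\E L_k$ decreases by at least
\begin{align*}
\sum_{b=j-k+1}^{j}\theta_b,\qquad\text{where}\quad\theta_b=\frac1{h_\lambda(a,b)}-\frac1{h_{\lambda^+}(a,b)}.
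\end{align*}
The weight $(i'-\ell)_+$ of a cell $(i',b)$ is non-increasing as we move inwards along the diagonal. By summation by parts, the diagonal contributes at least $\sum(i'-\ell)_+\theta_b$ to the left hand side, the sum being over its cells. Add up all diagonals and use $1+2+\dots+(\lambda_b'-\ell)\geq(\lambda_b'-\ell)^2/2$.
\end{proof}

\section{Convergence and limit shapes}\label{sec:conv}

In this section we define the continuous analogues of $C$ and $W$.

\smallskip
A point $(i,j)$ of the positive quadrant has \emph{content} $x=j-i$ and \emph{level} $y=i+j$. Double integrals and areas $|\cdot|$ refer to $\d i\d j=\frac12\d x\d y$. A \emph{shape} is a set $\Lambda=\{|x|<y<\omega(x)\}$, where the \emph{boundary function} $\omega\geq|x|$ is $1$-Lipschitz and equals $|x|$ for large $|x|$. We write $\Lambda(i)$ and $\Lambda'(j)$ for the row and column lengths, and $h(i,j)=\Lambda(i)+\Lambda'(j)-i-j$ for the hook length. Shapes \emph{converge} if they lie in a common bounded set and their boundary functions converge uniformly. Up to normalisation this is the balanced convergence of \cite[Sect.~2]{SS}. The continuous staircase is $\Delta=\{|x|<y<1\}$.

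Let $w(p)$ be the supremum of the level gained by moving South-East from $p$ within $\Lambda$, and set
\begin{align*}
\cS(\Lambda)=\iint_\Lambda y,\qquad\cW(\Lambda)=\iint_\Lambda w.
\end{align*}
With $m=(\omega-|x|)/2$ and $v=(1-\omega')/2$ define
\begin{align}\label{eq:F}
F(u)=u\exp\Big(-\int\frac{m(x)\d x}{(u-x)^2}\Big)
\end{align}
on the upper half-plane $\HH$. Integration by parts shows that $\frac1\pi\arg F$ is the Poisson integral of $v$. The function $1/F$ is the Cauchy transform $\int\tau(\mathrm dx)/(u-x)$ of a probability measure $\tau$, Kerov's transition measure of $\Lambda$ \cite{Ker}. We denote its free cumulants by $R_k(\Lambda)$.

\begin{thm}[Biane {\cite[Thm~1.5.1]{Bia}}]\label{thm:biane}
Let $\lambda^{(N)}$ be partitions such that $\lambda^{(N)}/N$ converges to a non-empty shape $\Lambda$ as $N\to\infty$. The cells holding the smallest $(\alpha+o(1))|\lambda^{(N)}|$ entries of a uniform standard Young tableau, scaled by $1/N$, converge in probability to the shape $\Lambda_\alpha$ with $R_k(\Lambda_\alpha)=\alpha^{k-1}R_k(\Lambda)$ for all $k$.
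\end{thm}

Thus $\mu_\alpha(\lambda^{(N)})/N\to\Lambda_\alpha$. We have $\Lambda_\alpha\subseteq\Lambda$, and $\Lambda_\alpha$ increases with $\Lambda$ by Lemma~\ref{lem:mono}. Since $R_2=|\Lambda|$ and $R_4=3\iint_\Lambda x^2-\frac32|\Lambda|^2$,
\begin{align}\label{eq:moments}
|\Lambda_\alpha|=\alpha|\Lambda|,\qquad\iint_{\Lambda_\alpha}x^2=\alpha^3\iint_\Lambda x^2+\frac{\alpha^2z}2|\Lambda|^2.
\end{align}
Objects belonging to $\Lambda_\alpha$ carry the index $\alpha$. The transition measure of $\Lambda_\alpha$ is the free convolution power $\tau^{\boxplus1/\alpha}$ dilated by $\alpha$. By the subordination theorem of Belinschi and Bercovici \cite[Thm~2.5]{BB} there is an analytic map $u_\alpha:\HH\to\HH$ such that
\begin{align}\label{eq:sub}
u_\alpha(\xi)-zF(u_\alpha(\xi))=\xi,\qquad F_\alpha(\xi)=\alpha F(u_\alpha(\xi)).
\end{align}
Near infinity $u_\alpha$ is the inverse of $u-zF(u)$, so it has a real Laurent expansion $\xi/\alpha+O(1/\xi)$. The first equation in \eqref{eq:sub} also appears as the critical equation in \cite{BBFM}. Define $\cC(\emptyset)=0$ and otherwise
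\begin{align}\label{eq:cC}
\cC(\Lambda)=\int_0^1\big(\alpha\cS(\Lambda)-\cS(\Lambda_\alpha)\big)\frac{\d\alpha}z.
\end{align}

\begin{lem}\label{lem:limit}
If $\lambda^{(N)}/N\to\Lambda$, then $C(\lambda^{(N)})/N^3\to\cC(\Lambda)$ and $W(\lambda^{(N)})/N^3\to\cW(\Lambda)$. Both functionals are continuous, homogeneous of degree three, and invariant under transposition.
\end{lem}

\begin{proof}
The statement on $W$ is \cite[Thm~3.2]{SS}. It can also be seen directly. If $\|\tilde\omega-\omega\|_\infty\leq2\varepsilon$, then $\tilde w(i+\varepsilon,j+\varepsilon)\leq w(i,j)$, so $\cW$ is continuous. Moreover $\cW(\lambda)=W(\lambda)+|\lambda|$ by \eqref{eq:W}.

The statement on $C$ follows from Theorem~\ref{thm:biane} and Lemma~\ref{lem:B} by dominated convergence, or from $C\leq W$ if $\Lambda$ is empty. As it holds for every approximating sequence, a diagonal argument shows that $\cC$ is continuous. The remaining claims are clear from the definitions.
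\end{proof}

The next three sections prove the following result.

\begin{thm}\label{thm:shape}
Every shape $\Lambda$ satisfies
\begin{align*}
\cD(\Lambda):=\rho\,\cW(\Lambda)-\cC(\Lambda)\geq10^{-3}\min_{Y\geq0}\iint_{\Lambda\triangle Y\Delta}y.
\end{align*}
Moreover $\cD(\Lambda)=0$ if and only if $\Lambda=Y\Delta$ for some $Y\geq0$.
\end{thm}

By continuity it is enough to prove the inequality for \emph{polygonal} shapes, that is, non-empty finite unions of rectangles $(0,i)\times(0,j)$. The maximal points of the closure $\overline\Lambda$ are the \emph{corners}. The \emph{gaps} at level $y$ are the components of $\{i\in(0,y):(i,y-i)\notin\overline\Lambda\}$.

Let $Y$ be the maximal level of a corner. A point below level $y$ fails to reach that level within $\overline\Lambda$ exactly when it lies in the triangle under a gap. Hence
\begin{align}\label{eq:gaps}
\cW(\Lambda)=\int_0^Y\Big(\frac{y^2}2-\sum_{\text{gaps at level }y}\frac{(\text{length})^2}2\Big)\d y
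=\frac{Y^3}6-\frac12\iint_{Y\Delta\setminus\Lambda}g,
\end{align}
where $g(p)$ is the length of the gap containing $p$.

\section{The staircase}\label{sec:stair}

In this section we show that $\cD(\Delta)=0$. Here and in Section~\ref{sec:short} we write $r=\sqrt{1-z^2}$.

\smallskip
For $\Delta$ we have $F(u)=\sqrt{u^2-1}$, and \eqref{eq:sub} gives $F_\alpha(\xi)=\alpha(z\xi+\sqrt{\xi^2-r^2})/r^2$. Taking arguments on the real line, we find that the boundary function $\psi_z$ of $\Delta_\alpha$ equals $|x|$ for $|x|\geq r$, and
\begin{align*}
\psi_z(x)=\frac2\pi\Big(x\arctan\frac{zx}{\sqrt{r^2-x^2}}+\arctan\frac{\sqrt{r^2-x^2}}z\Big)\qquad\text{for }|x|<r.
\end{align*}
These are the curves of Pittel and Romik \cite{PR}, which were shown to describe staircase tableaux in \cite{AHRV}. For $|x|<r$ we have
\begin{align}\label{eq:psi}
\psi_z''(x)=\frac{2z}{\pi(1-x^2)\sqrt{r^2-x^2}},\qquad
-\partial_z\psi_z(x)=\sigma_z(x):=\frac{2\sqrt{r^2-x^2}}{\pi r^2}.
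\end{align}

\begin{prop}\label{prop:stair}
We have $\cW(\Delta)=1/6$ and $\cC(\Delta)=\rho/6$.
\end{prop}

\begin{proof}
The first claim follows from $w=1-y$. For the second, note that $\partial_\alpha\cS(\Delta_\alpha)=\phi(z)/2$ with $\phi(z)=\int\psi_z\sigma_z\d x$. Two integrations by parts in \eqref{eq:cC} give
\begin{align*}
6\,\cC(\Delta)=3\int_0^1\phi'(z)\,z\log z\d z.
\end{align*}
To differentiate $\phi$ we rescale $x$ by $r$. Then we integrate by parts and use \eqref{eq:psi}:
\begin{align*}
-\phi'(z)=\int\sigma_z^2\d x+\frac z{r^2}\int x\psi_z'\sigma_z\d x
=\frac{16}{3\pi^2r}+\frac{4z^2}{3\pi^2r^4}\int_{-r}^r\frac{r^2-x^2}{1-x^2}\d x.
\end{align*}
Write $a=\artanh r$ and $L=-\frac12\log(1-r^2)$. The last integral equals $2(r-z^2a)$. Since $z\d z=-r\d r$, we obtain
\begin{align*}
6\,\cC(\Delta)=\frac8{\pi^2}\int_0^1L\Big(2+\frac{z^2}{r^2}-\frac{z^4a}{r^3}\Big)\d r
=\frac8{\pi^2}\int_0^1L\Big(2+V'(r)+\frac{2a}r\Big)\d r,
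\end{align*}
where $V(r)=2-\frac1{2r}-\frac{3r}2+\frac{(1-r^4)a}{2r^2}$ is bounded and vanishes at $r=1$. The three terms are
\begin{align*}
\int_0^12L\d r&=2-2\log2,\\
\int_0^1LV'\d r&=-\int_0^1\Big(\frac{3r-1}{2(1+r)}+\frac{(1+r^2)a}{2r}\Big)\d r=2\log2-\frac74-\frac{\pi^2}{16},\\
\int_0^1\frac{2La}r\d r&=\int_0^1\frac{\log^2(1-r)-\log^2(1+r)}{2r}\d r=\zeta(3)-\frac{\zeta(3)}8.
\end{align*}
Their sum is $\pi^2\rho/8$.
\end{proof}

\section{Shapes with a long gap}\label{sec:long}

This section reduces Theorem~\ref{thm:shape} to shapes whose gaps are short. Lemma~\ref{lem:strip} and Proposition~\ref{prop:rows} describe the effect of shortening the first rows. In Proposition~\ref{prop:long} we apply this to both ends of a shape.

\smallskip
We start with a standard fact from the theory of rank one perturbations, compare \cite{Sim}.

\begin{lem}\label{lem:rank}
Let $\Phi:\HH\to\HH$ be analytic with a real Laurent expansion $\xi+O(1)$ at infinity. For real $s$ let $\tau_s$ be the compactly supported probability measure with Cauchy transform $1/(\Phi-s)$. Then $\tau_s$ is stochastically increasing in $s$, and its mean is $s$ plus a constant.
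\end{lem}

\begin{proof}
The mean is read off at infinity. Expanding the identity $\partial_s(\Phi-s)^{-1}=(\Phi-s)^{-2}$ at infinity gives
\begin{align*}
\partial_s\int f\d\tau_s=\int\!\!\int\frac{f(x)-f(x')}{x-x'}\,\tau_s(\mathrm dx)\,\tau_s(\mathrm dx')
\end{align*}
for all polynomials $f$. This is non-negative if $f$ increases on an interval containing the supports. Such polynomials are dense among the increasing continuous functions on that interval.
\end{proof}

Let $\Lambda$ be polygonal, and let $(\ell,j_0)$ be a corner of level $Y=\ell+j_0$. We call the corner \emph{admissible} if no point of $\Lambda$ with $i<\ell$ has level above $Y$. In that case the area $e$ of the part of $\Lambda$ with $j>j_0$ is at most $\ell^2/2$.

Let $x_0<y_1<x_1<\dots<y_d<x_d$ be the local minima and maxima of $\omega$. Then $F(u)=\prod(u-x_k)/\prod(u-y_k)$, and $v$ is the indicator function of $(-\infty,x_0)\cup\bigcup(y_k,x_k)$. Put
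\begin{align*}
T=[j_0-\ell,Y],\qquad f_1=v\,1_T,\qquad f_2=(1-v)1_T.
\end{align*}
For an admissible corner both $f_1$ and $f_2$ have integral $\ell$. We factor $F=F_1F_2$, where
\begin{align*}
F_1(u)=\prod_{y_k\in T}\frac{u-x_k}{u-y_k}=\exp\Big(-\int\frac{f_1(b)\d b}{u-b}\Big).
\end{align*}
The function $F_1$ maps $\HH$ to $\HH$, and $\frac1\pi\arg F_2$ is the Poisson integral of $v-f_1$. The zeros and poles of $F_2=u+O(1)$ interlace, so its residues are negative and
\begin{align}\label{eq:F2}
\operatorname{Im}F_2(u)\geq\operatorname{Im}u\qquad\text{for }u\in\HH.
\end{align}

For a bounded function $f$, compose its Poisson integral with $u_\alpha$ and denote the boundary values by $Pf$. The operator $P$ is positive and linear, $P1=1$, and $Pv=v_\alpha$ by \eqref{eq:sub}. If $f$ has compact support, then $Pf$ has Cauchy transform $\int f(b)\d b/(u_\alpha-b)$. In other words
\begin{align}\label{eq:kernel}
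Pf=\alpha\int f(b)\,\kappa_b\d b,
\end{align}
where $\kappa_b$ has Cauchy transform $1/(\alpha u_\alpha-\alpha b)$. By Lemma~\ref{lem:rank} the probability measure $\kappa_b$ increases stochastically with $b$. Its mean is $\alpha b$. Markov kernels of this type were introduced by Biane \cite{Bia2}.

We shall see that $\nu=Pf_1$ is the strip lost by $\Lambda_\alpha$ when the first $\ell$ rows of $\Lambda$ are shortened. The next lemma bounds its level from below. Let $i_\alpha(x)=(\omega_\alpha(x)-x)/2=\int_x^\infty v_\alpha$ be the row of the boundary point of $\Lambda_\alpha$ with content $x$.

\begin{lem}\label{lem:strip}
For an admissible corner,
\begin{align*}
\int\omega_\alpha\nu\d x-\alpha^2\int\omega f_1\d x\geq\frac{2\alpha^2z}{1+\alpha}\,e+2\int(i_\alpha-\ell)_+\,\nu\d x.
\end{align*}
\end{lem}

\begin{proof}
The density $\nu$ has mass $\alpha\ell$. We first complete it to mass $\ell$ while staying below $v_\alpha$. Let $J=F_1\circ u_\alpha$, and apply Lemma~\ref{lem:rank} to $\Phi=\alpha\ell/(1-J)$. The Cauchy transform of $\nu$ is $-\log J=\log(\Phi/(\Phi-\alpha\ell))$. This proves the first of the following formulas, and the second is a definition:
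\begin{align*}
\nu=\int_0^{\alpha\ell}\tau_s\d s,\qquad\tilde\nu=\int_{-z\ell}^0\tau_s\d s.
\end{align*}
The Cauchy transform of $\tilde\nu$ is $\log((\Phi+z\ell)/\Phi)=\log((1-zJ)/\alpha)$. So $\tilde\nu$ has a density, given by the boundary values of $-\frac1\pi\arg(1-zJ)\in(0,1)$. By \eqref{eq:sub} and \eqref{eq:F2},
\begin{align*}
F_2(u_\alpha)\,(1-zJ)=F_2(u_\alpha)-u_\alpha+\xi\in\HH.
\end{align*}
Hence $-\arg(1-zJ)<\arg F_2(u_\alpha)$, that is, $\tilde\nu\leq P(v-f_1)$. With $\eta=Pf_2\leq1-v_\alpha$ we get
\begin{align}\label{eq:pack}
\nu+\tilde\nu\leq v_\alpha,\qquad\nu+\tilde\nu+\eta\leq1.
\end{align}

Next we compare $\nu$ and $\eta$. Let $D(x)=\int_{-\infty}^x(\nu-\eta)$. On $T$ the function $f_1-f_2$ is the derivative of $Y-\omega$, which is non-negative and vanishes at both ends. As $\kappa_b((-\infty,x])$ decreases in $b$, integration by parts in \eqref{eq:kernel} gives $D\geq0$. Comparing first moments gives
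\begin{align*}
\int D\d x=\alpha^2\int_T(Y-\omega)\d b=\alpha^2(\ell^2-2e).
\end{align*}
Since $\int D(\nu-\eta)=\int DD'=0$, it follows from \eqref{eq:pack} that
\begin{align}\label{eq:D}
\int D\nu\d x=\frac12\int D(\nu+\eta)\d x\leq\alpha^2\Big(\frac{\ell^2}2-e\Big).
\end{align}

Let $X$ and $\tilde X$ be independent with densities $\nu/(\alpha\ell)$ and $\tilde\nu/(z\ell)$, and put $Q=\P(X<\tilde X)$. By Lemma~\ref{lem:rank}, $X$ dominates $\tilde X$ stochastically and $\E X-\E\tilde X=\ell/2$. The function
\begin{align*}
M(x)=\int_{-\infty}^x(\nu+\tilde\nu+\eta)=\int_{-\infty}^x(2\nu+\tilde\nu)-D(x)
\end{align*}
has slope at most one by \eqref{eq:pack}. Therefore $\E M(X)-\E M(\tilde X)\leq\ell/2$. On the other hand \eqref{eq:D} and $D\geq0$ give
\begin{align*}
\E M(X)\geq\alpha\ell+z\ell(1-Q)-\alpha\Big(\frac\ell2-\frac e\ell\Big),\qquad
\E M(\tilde X)\leq2\alpha\ell Q+\frac{z\ell}2.
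\end{align*}
The three inequalities together yield $(1+\alpha)\ell^2Q\geq\alpha e$.

Finally $\int_x^\infty(\nu+\tilde\nu)\leq\min(i_\alpha(x),\ell)$ by \eqref{eq:pack}. Hence
\begin{align*}
\int\min(i_\alpha,\ell)\,\nu\d x\geq\frac{\alpha^2\ell^2}2+\alpha z\ell^2Q\geq\frac{\alpha^2\ell^2}2+\frac{\alpha^2z}{1+\alpha}\,e.
\end{align*}
The claim follows because $\omega_\alpha=x+2\min(i_\alpha,\ell)+2(i_\alpha-\ell)_+$, while $\int x\nu=\alpha^2\int xf_1$ and $\int\omega f_1=\int xf_1+\ell^2$.
\end{proof}

It is convenient to pass to the functional
\begin{align*}
\cZ(\Lambda)=\frac{\cS(\Lambda)}2-\cC(\Lambda)=\int_0^1\big(\cS(\Lambda_\alpha)-\alpha^2\cS(\Lambda)\big)\frac{\d\alpha}z.
\end{align*}

\begin{prop}\label{prop:rows}
Let $(\ell,j_0)$ be an admissible corner, and let $t>0$ be smaller than the length of the horizontal edge at this corner. Let $\Lambda^t$ arise by shortening all rows $i<\ell$ by $t$. Then
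\begin{align*}
\cZ(\Lambda)-\cZ(\Lambda^t)\geq t\Big((2\log2-1)\,e+\iint_{\Lambda\cap\{i<\ell\}}\frac{(\Lambda'(j)-\ell)_+^2}{h(i,j)^2}\Big).
\end{align*}
\end{prop}

\begin{proof}
For $0\leq s\leq t$ the corner $(\ell,j_0-s)$ of $\Lambda^s$ is admissible with the same $e$. We mark its objects by the superscript $s$. Then $F^s(u)=F_1(u+s)F_2(u)$. Implicit differentiation of \eqref{eq:sub} for large $\xi$ gives $\partial_sF^s_\alpha=\alpha(\partial_sF^s)(u^s_\alpha)\,\partial_\xi u^s_\alpha$. Consequently
\begin{align*}
\partial_s\log F_\alpha^s(\xi)=\partial_\xi\log F_1(u^s_\alpha(\xi)+s)=\int\frac{\nu^s(x)\d x}{(\xi-x)^2}.
\end{align*}
By \eqref{eq:F} and the uniqueness of Cauchy transforms, $m^s_\alpha=m_\alpha-\int_0^s\nu^{s'}\d s'$. Thus on each diagonal $\Lambda^s_\alpha$ loses area at the rate $\nu^s(x)$, at level $\omega^s_\alpha(x)$ and in row $i^s_\alpha(x)$. Likewise $\Lambda^s$ loses area at the rate $f_1^s(x)$. Integrate Lemma~\ref{lem:strip} with respect to $\d s\d\alpha/z$. Since $\int_0^12\alpha^2\d\alpha/(1+\alpha)=2\log2-1$, we get
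\begin{align*}
\cZ(\Lambda)-\cZ(\Lambda^t)\geq(2\log2-1)\,e\,t+2\int_0^1\iint_{\Lambda_\alpha\setminus\Lambda^t_\alpha}(i-\ell)_+\frac{\d\alpha}z.
\end{align*}

To bound the last term, approximate $\Lambda^t$ and $\Lambda$ by $\lambda/N$ and $\lambda^+/N$, where $\lambda\subseteq\lambda^+$ differ only in the first $\lfloor\ell N\rfloor$ rows. Write the left hand side of Lemma~\ref{lem:lpp} as an integral against $\d\alpha/z$ by \eqref{eq:EU}. The integrand is non-negative and at most $\lambda_1'\,\E|\lambda\setminus\mu_\alpha(\lambda)|=O(zN^3)$. Divide by $N^3$, and use dominated convergence on the left and Fatou's lemma on the right. This shows that the last term is at least
\begin{align*}
\iint_{i<\ell<\Lambda'(j)}(\Lambda'(j)-\ell)^2\Big(\frac1{h-t}-\frac1h\Big).
\end{align*}
It remains to note that $1/(h-t)-1/h\geq t/h^2$.
\end{proof}

We say that a polygonal shape of maximal level $Y$ has \emph{short gaps} if all its gaps at level $Y$ have length at most $Y/2$.

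\begin{prop}\label{prop:long}
Every polygonal shape $\Lambda$ contains a polygonal shape $\Lambda^*$ with short gaps such that
\begin{align*}
\cD(\Lambda)\geq\cD(\Lambda^*)+0.004\iint_{\Lambda\setminus\Lambda^*}y.
\end{align*}
\end{prop}

\begin{proof}
Suppose that $(\ell_1,Y-\ell_2)$ is a gap at the maximal level $Y$ of length $G>Y/2$. Then $\ell=\ell_1+\ell_2=Y-G$ lies in $(0,Y/2)$. If $\ell_1>0$, then $(\ell_1,Y-\ell_1)$ is an admissible corner. If $\ell_2>0$, then $(\ell_2,Y-\ell_2)$ is an admissible corner of the transposed shape. Let $e_k\leq\ell_k^2/2$ be the corresponding areas, with $e_k=0$ if $\ell_k=0$.

Shorten the rows $i<\ell_1$ and then the columns $j<\ell_2$ by a small amount $t$. For a functional $\mathcal F$ let $\delta\mathcal F$ be its decrease divided by $t$. The estimates below hold up to an error $O(t)$, with a constant depending only on a bound for $Y$.

The parts of $Y\Delta\setminus\Lambda$ under the other gaps are only translated. The part under the long gap loses its top layer. So \eqref{eq:gaps} gives the first of the following formulas, and the second is the sum of the levels of the moving row and column ends:
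\begin{align*}
\delta\cW=\frac{Y^2-G^2}2=Y\ell-\frac{\ell^2}2,\qquad
\delta\cS=Y\ell-\frac{\ell_1^2+\ell_2^2}2+e_1+e_2\leq Y\ell.
\end{align*}
Apply Proposition~\ref{prop:rows} to the rows and then to the columns, and restrict both integrals to $R=(0,\ell_1)\times(0,\ell_2)$. This gives $\delta\cZ\geq(2\log2-1)(e_1+e_2)+I$, where
\begin{align*}
I=\iint_R\frac{(\Lambda'(j)-\ell_1)^2+(\Lambda(i)-\ell_2)^2}{h(i,j)^2}.
\end{align*}
On $R$ the quantity $A=\Lambda(i)+\Lambda'(j)-\ell$ is at least $2G\geq2\ell$, and $h=A+\ell-i-j$. The mean of $i+j$ over $R$ is $\ell/2$, so Jensen's inequality yields
\begin{align*}
I\geq\frac12\iint_R\frac{A^2}{h^2}\geq\frac12\iint_R\Big(\frac{2\ell}{3\ell-i-j}\Big)^2\geq\frac8{25}\,\ell_1\ell_2.
\end{align*}
Now use $\cC=\cS/2-\cZ$, the bounds $e_k\leq\ell_k^2/2$ and $2\log2-1<1/2$, and finally $\ell_1\ell_2\leq\ell^2/4$:
\begin{align*}
\delta\cC\leq\frac{Y\ell}2-\Big(\log2-\frac12\Big)(\ell_1^2+\ell_2^2)-\frac8{25}\,\ell_1\ell_2\leq\frac{Y\ell}2-0.1765\,\ell^2.
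\end{align*}
Since $\ell\leq Y/2$, we conclude that
\begin{align*}
\delta\cD\geq\Big(\rho-\frac12\Big)Y\ell-\Big(\frac\rho2-0.1765\Big)\ell^2\geq0.0551\,Y\ell-0.1011\,\ell^2\geq0.004\,\delta\cS.
\end{align*}

Continue to shorten the same rows and columns until $G=Y/2$, or until the maximal level reaches a corner lying under the long gap. No edge disappears on the way, since $G$ stays positive and no corner has a higher level than the two corners bounding the gap. Subdividing this motion into steps of size $t\to0$ shows that $\cD-0.004\,\cS$ does not increase. If the resulting shape still has a long gap, repeat the procedure. The number of corners is constant, and the number of corners at the maximal level grows before each repetition. Hence we arrive at a shape with short gaps.
\end{proof}

\section{Shapes with short gaps}\label{sec:short}

In this section we compare a shape with short gaps directly to the staircase around it.

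\begin{prop}\label{prop:short}
If $\Lambda$ is polygonal, has maximal level $1$ and has short gaps, then $\cD(\Lambda)\geq10^{-3}|\Delta\setminus\Lambda|$.
\end{prop}

The idea is to bound $\psi_z$ by a parabola, whose integral is known from \eqref{eq:moments}. Let
\begin{align*}
q_z(x)=A+Bx^2,\qquad A=\frac2\pi\arccos z,\qquad B=\frac{r-A}{r^2}\geq0.
\end{align*}
By \eqref{eq:psi} the function $\psi_z''$ increases on $[0,r)$, so $\psi_z$ is a convex function of $x^2$. It agrees with $q_z$ at $x=0$ and $x=r$. Hence $\psi_z\leq q_z$ on $[-r,r]$.

To a point $p\in\Delta$ with content $x$ and level $y$ we attach the numbers
\begin{align*}
d=1-y,\qquad s=\sqrt{1-x^2},\qquad t=\frac{3d}{2s},\qquad z_0=\min\Big(t,\frac12\Big),
\end{align*}
and the weight
\begin{align*}
k(p)=\int_0^1\Big[\alpha\Big(y-A-B\big(\alpha^2x^2+\tfrac{\alpha z}2\big)\Big)+1_{z<z_0}\big(q_z(x)-y\big)\Big]\frac{\d z}z.
\end{align*}
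The integrand, including the factor $1/z$, is $O(1+1_{z\geq z_0}\,d/z)$ and thus uniformly bounded.

\begin{lem}\label{lem:k}
Fix $x\in(-1,1)$ and $0<d_0\leq1-|x|$. The mean of $k(p)+\rho d/2$ over $0<d<d_0$ is at least $0.1398$.
\end{lem}

\begin{proof}
Substituting $y=1-d$ gives
\begin{align}\label{eq:k}
k(p)=k_0(x)-d\Big(\log\frac1{z_0}-1\Big)-\int_0^{z_0}\big(1-q_z(x)\big)\frac{\d z}z,
\end{align}
where $k_0(x)=\int_0^1\alpha\big(1-A-B(\alpha^2x^2+\alpha z/2)\big)\d z/z$. With Catalan's constant $\beta(2)=0.915965\dots$ we have
\begin{align*}
I_1&=\int_0^1(r-A)\d z=\frac\pi4-\frac2\pi\approx0.148778,\\
I_2&=\int_0^1\frac{r-A}z\d z=2\log2-1\approx0.386294,\\
I_3&=\int_0^1\frac{r-A}{1+z}\d z=\frac\pi2-1+\log2-\frac{4\beta(2)}\pi\approx0.097700.
\end{align*}
Also $\int_0^1\alpha(1-A)\d z/z=\log2-1+2/\pi$. Since $r^2=\alpha(1+z)$, partial fractions give
\begin{align}\label{eq:k0}
k_0(x)=\log2-1+\frac2\pi-I_3+\frac{I_1}2-(I_1+I_2-4I_3)x^2\geq0.1621+0.1442\,s^2.
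\end{align}

For $z\leq1/2$ we have $z^2\leq1-A\leq2z/3$. Together with $1/(1+r)\leq(1+z^2)/2$ this yields
\begin{align*}
1-A-B=\frac{z^2}{r^2}\Big(\frac1{1+r}-(1-A)\Big)\leq\frac{z^2}2.
\end{align*}
Hence $1-q_z(x)=(1-A)s^2+(1-A-B)x^2\leq2zs^2/3+z^2x^2/2$. By \eqref{eq:k} we obtain $k(p)+\rho d/2\geq k_0(x)-E(t)$, where
\begin{align*}
E(t)=\frac{2st}3\Big(\log\frac1{z_0}-1-\frac\rho2\Big)+\frac{2s^2z_0}3+\frac{x^2z_0^2}4.
\end{align*}
We claim that the mean $\bar E(t)$ of $E$ over $[0,t]$ satisfies
\begin{align}\label{eq:Ebar}
\bar E(t)\leq0.0787\,s+0.0746\,s^2\qquad\text{for }0<t\leq\frac{3(1-|x|)}{2s}=\frac{3s}{2(1+|x|)}.
\end{align}

First let $t\leq1/2$. Then $t\leq5s/6$. This is clear for $s\geq3/5$, and otherwise follows from $|x|\geq4/5$. Thus $(1+s)t\leq4s/3$, and
\begin{align*}
\bar E(t)=\frac{st}3\Big(\log\frac1t-\frac{1+\rho}2+s\Big)+\frac{(1-s^2)t^2}{12}
\leq\frac{st}3\Big(\log\frac1t-\frac{1+\rho}2+s+\frac{1-s}3\Big).
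\end{align*}
We use $t(\log\frac1t+b)\leq e^{b-1}$ and then the convexity of the exponential function:
\begin{align*}
\bar E(t)\leq\frac s3\,e^{-(1+\rho)/2}e^{-2(1-s)/3}\leq\frac s3\,e^{-(1+\rho)/2}\big(s+e^{-2/3}(1-s)\big).
\end{align*}
As $e^{-(1+\rho)/2}<0.4596$ and $e^{-2/3}=0.5134\dots$, this proves \eqref{eq:Ebar} for $t\leq1/2$.

Values $t>1/2$ occur only if $s>3/5$. On this range $E$ decreases, so
\begin{align*}
E(t)\leq E(1/2)\leq\frac{13}{48}s^2-0.194\,s+\frac1{16}\leq0.0787\,s+0.0746\,s^2.
\end{align*}
By convexity it suffices to check the last inequality at $s=3/5$ and $s=1$, where it holds. This completes the proof of \eqref{eq:Ebar}.

By \eqref{eq:k0} and \eqref{eq:Ebar} the mean in question is at least
\begin{align*}
0.1621-0.0787\,s+0.0696\,s^2\geq0.1621-\frac{0.0787^2}{4\cdot0.0696}>0.1398,
\end{align*}
as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
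Put $\Omega=\Delta\setminus\Lambda$ and $\Omega_\alpha=\Delta_\alpha\setminus\Lambda_\alpha$. We have $\Lambda_\alpha\subseteq\Delta_\alpha$ and $|\Delta|^2-|\Lambda|^2\leq|\Omega|$. So \eqref{eq:moments} gives
\begin{align*}
\iint_{\Omega_\alpha}q_z(x)\leq\alpha\iint_\Omega\Big(A+B\big(\alpha^2x^2+\tfrac{\alpha z}2\big)\Big).
\end{align*}
From \eqref{eq:psi} we get $\sigma_z(x)\leq2s/(\pi r)$. If $p\in\Omega$ and $z<z_0$, it follows that
\begin{align*}
1-\psi_z(x)\leq\frac{2s}\pi\arcsin z\leq\frac{2sz}3<d.
\end{align*}
Thus $p\in\Delta_\alpha$, and then $p\in\Omega_\alpha$ because $\Lambda_\alpha\subseteq\Lambda$. As $q_z(x)\geq y$ on $\Omega_\alpha$,
\begin{align*}
\iint_{\Omega_\alpha}y\leq\iint_{\Omega_\alpha}q_z(x)-\iint_\Omega1_{z<z_0}\big(q_z(x)-y\big).
\end{align*}
Inserting these bounds into \eqref{eq:cC} yields
\begin{align*}
\cC(\Delta)-\cC(\Lambda)=\int_0^1\Big(\alpha\iint_\Omega y-\iint_{\Omega_\alpha}y\Big)\frac{\d\alpha}z\geq\iint_\Omega k.
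\end{align*}

A gap of length $g$ at level $1-d$ lies under a gap of length at least $g+d$ at level $1$. So $g\leq1/2-d$ on $\Omega$. By \eqref{eq:gaps} and Proposition~\ref{prop:stair},
\begin{align*}
\cD(\Lambda)=\cC(\Delta)-\cC(\Lambda)-\frac\rho2\iint_\Omega g\geq\iint_\Omega\Big(k+\frac{\rho d}2-\frac\rho4\Big).
\end{align*}
The set $\Omega$ meets each diagonal in an interval $0<d\leq d_0(x)$. Lemma~\ref{lem:k} and $\rho/4<0.1388$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $\Lambda$ be polygonal, take $\Lambda^*$ from Proposition~\ref{prop:long}, and let $Y$ be the maximal level of $\Lambda^*$. Proposition~\ref{prop:short} and scaling give
\begin{align*}
\cD(\Lambda^*)\geq10^{-3}\,Y\,|Y\Delta\setminus\Lambda^*|\geq10^{-3}\iint_{Y\Delta\setminus\Lambda^*}y.
\end{align*}
The set $\Lambda\triangle Y\Delta$ is contained in $(\Lambda\setminus\Lambda^*)\cup(Y\Delta\setminus\Lambda^*)$, so the inequality holds for $\Lambda$. It extends to all shapes by continuity. The case of equality follows from the inequality and Proposition~\ref{prop:stair}.
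\end{proof}

\section{Arbitrary partitions}\label{sec:all}

It remains to treat partitions with rows or columns much longer than $\sqrt n$. We cut these off, and show that the removed cells contribute at most half as much to $C$ as to $W$, up to a small error.

\begin{proof}[Proof of the Main Theorem]
Let $\lambda$ be a partition of $n\geq2$ and fix $K\geq2$. Let $\lambda^K$ consist of the cells with $i,j\leq K\sqrt n$, and put $t=S(\lambda)-S(\lambda^K)$. The shapes $\lambda^K/\sqrt n$ form a relatively compact family by the Arzel\`a--Ascoli theorem. Hence Lemma~\ref{lem:limit} and Theorem~\ref{thm:shape} imply
\begin{align}\label{eq:core}
C(\lambda^K)-\rho W(\lambda^K)+10^{-3}\dist(\lambda^K)\leq o(n^{3/2})
\end{align}
as $n\to\infty$, uniformly in $\lambda$ for fixed $K$.

Add the cells $b=(i,j)$ of $\lambda\setminus\lambda^K$ one at a time. Each has $\min(i,j)\leq\sqrt n/K$, so $|c(b)|\geq|b|-2\sqrt n/K$. When $b$ is added, no probability $\P(p\in\mu_\alpha)$ decreases, by Lemma~\ref{lem:mono}. The expected content sum of $\mu_\alpha$ changes by $\alpha^2c(b)$, by \eqref{eq:content}. Since $|p|\geq|c(p)|$, the expectation $\E S(\mu_\alpha)$ grows by at least $\alpha^2|c(b)|$. Therefore
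\begin{align*}
B_\alpha(\lambda)\leq B_\alpha(\lambda^K)+\alpha zt+\frac{2n^{3/2}}K.
\end{align*}
Use this in Lemma~\ref{lem:B} for $z\geq1/K$, and use $B_\alpha(\lambda)\leq zW(\lambda)$ for $z<1/K$. We obtain
\begin{align}\label{eq:Ctail}
C(\lambda)\leq C(\lambda^K)+\frac t2+\frac{W(\lambda)}K+\frac{2n^{3/2}\log K}K.
\end{align}

Next, $S(\lambda)-W(\lambda)$ is the sum of the terms $\arm(p)+\leg(p)-w(p)$, each of which lies between $0$ and $\min(\arm(p),\leg(p))$. Such a term is the same for $\lambda$ and $\lambda^K$ unless $p$ lies in a row or column longer than $K\sqrt n$. There are at most $\sqrt n/K$ such rows, and the legs in each of them sum to at most $n$. The same holds for columns and arms. Hence
\begin{align}\label{eq:Wtail}
W(\lambda)\geq W(\lambda^K)+t-\frac{2n^{3/2}}K.
\end{align}

Clearly $\dist(\lambda)\leq\dist(\lambda^K)+t$. Moreover $W(\lambda)\geq S(\lambda)/2$, and $S(\lambda)$ is at least a constant times $n^{3/2}$ because at most $k+1$ cells have $|p|=k$. Combining \eqref{eq:core}--\eqref{eq:Wtail} gives
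\begin{align*}
C(\lambda)-\rho W(\lambda)+10^{-3}\dist(\lambda)\leq\Big(\frac12-\rho+10^{-3}\Big)t+\Big(o(1)+O\Big(\frac{\log K}K\Big)\Big)W(\lambda).
\end{align*}
The coefficient of $t$ is negative. Letting first $n$ and then $K$ tend to infinity proves the inequality.

Finally, for each $n$ choose a partition of $n$ lying between two consecutive staircases. After scaling by $1/\sqrt{2n}$ these partitions converge to $\Delta$. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:stair} their ratio $C/W$ tends to $\rho$. This proves both limits.
\end{proof}

\end{document}
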